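\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Large Global Solutions in Critical Besov Spaces for Two-fluid Euler-Maxwell Equations with Strong Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the two-fluid Euler-Maxwell equations have global classical solutions for initial data of arbitrary size, provided that the relaxation time is short. The data belong to the critical Besov space $B^{1+N/2}_{2,1}$, in the whole space or on the torus, with $N=2,3$, and the pressure laws are general. Smallness is required only of the relaxation time and of its product with the critical norm. The threshold depends on the data only through the bounds of the densities and a norm with one derivative less, and it is uniform in the speed of light. The condition is optimal up to a constant factor. We also show that, on the diffusive time scale, the densities converge to the solution of the drift-diffusion equations, uniformly in time and with a rate.
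\end{abstract}

\noindent\textbf{Keywords.} two-fluid Euler-Maxwell equations, large data, Chemin-Lerner spaces, relaxation limit

\medskip
\noindent\textbf{AMS subject classification:} 35L45, 35Q35, 35B25, 35B44

\section{Introduction}

In a semiconductor or a weakly ionized plasma driven at high frequency, the charge carriers generate an electromagnetic field which acts back on them, while collisions with the background remove their momentum. If both carriers are described as compressible fluids, one obtains the two-fluid Euler-Maxwell equations (see \cite{MRS}). With the Debye length scaled to one, they read
\begin{equation}\label{EM}
\left\{\begin{array}{l}
\partial_t n_\pm+\nabla\cdot(n_\pm u_\pm)=0,\\[1mm]
\partial_t(n_\pm u_\pm)+\nabla\cdot(n_\pm u_\pm\otimes u_\pm)+\nabla p_\pm(n_\pm)
=q_\pm n_\pm(E+\eps u_\pm\times B)-n_\pm u_\pm/\tau,\\[1mm]
\eps\partial_tE-\nabla\times B=\eps(n_+u_+-n_-u_-),\qquad \eps\partial_tB+\nabla\times E=0,\\[1mm]
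\nabla\cdot E=n_--n_+,\qquad \nabla\cdot B=0,
\end{array}\right.
\end{equation}
for $t\ge0$ and $x\in\Omega$, where $\Omega=\R^N$ or $\T^N=\R^N/(2\pi\mathbb Z)^N$ and $N=2,3$. The densities $n_\pm>0$ and velocities $u_\pm$ refer to electrons $(+)$ and ions $(-)$, whose charges are $q_\pm=\mp1$. The velocities, the electric field $E$ and the magnetic field $B$ take values in $\R^3$. If $N=2$, all unknowns are independent of $x_3$. The pressures $p_\pm$ are smooth on $(0,\infty)$ with $p_\pm'>0$, which includes all $\gamma$-laws. Finally, $\tau>0$ is the relaxation time and $\eps\in(0,1]$ is the inverse of the speed of light. We fix a constant field $\bar B\in\R^3$, write
\[
U=(n_\pm-1,\,u_\pm,\,E,\,B-\bar B),
\]
and prescribe initial data
\begin{equation}\label{data}
U|_{t=0}=U_0,\qquad \nabla\cdot E_0=n_{-0}-n_{+0},\qquad \nabla\cdot B_0=0.
\end{equation}

Near equilibrium, the global theory of (\ref{EM}) is well developed. Small smooth solutions were constructed by Peng, Wang and Gu \cite{PWG} and by Ueda and Kawashima \cite{UK} for one carrier, and by Peng \cite{P1} and Duan, Liu and Zhu \cite{DLZ} for two. Xu \cite{X} reached the critical regularity $s_c=1+N/2$ for one carrier. Xu, Xiong and Kawashima \cite{XXK} proved that (\ref{EM}) is globally well posed for data which are small in $B^{s_c}_{2,1}$. Rates for the limit $\tau\to0$ were obtained, again for small data, in \cite{CPS,CPSX}. Without relaxation, Guo, Ionescu and Pausader \cite{GIP} treated small, localized and irrotational data.

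For large data much less is known. Relaxation alone does not prevent singularities \cite{STW}, and the weak solutions of \cite{CJW,MN} are one-dimensional. However, $\tau$ is small in applications, and formally the limit $\tau\to0$ is a parabolic system which is globally regular. It is therefore natural to ask whether strong relaxation makes the smallness of the data unnecessary. Peng \cite{P2} gave a positive answer for the isothermal Euler equations with damping, and Choi and Jung \cite{CJ} for the isothermal Euler-Poisson system. In both cases the limiting diffusion is linear. We are not aware of such a result for the Euler-Maxwell equations, or for a nonlinear pressure law in several dimensions.

In this paper we answer the question for (\ref{EM}), at the critical regularity, and we find the correct order of the admissible relaxation times. There are two main difficulties.

First, the limiting diffusion is quasilinear, and the data are large in $B^{N/2}_{2,1}$, whose scaling is critical for it. We use the De Giorgi-Nash theorem to bound the gradient of the limiting densities at time $t$ by the mean oscillation of the data at scale $\sqrt t$. These oscillations are summable over dyadic scales, and this gives a global bound in the critical norm.

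Second, the transverse electromagnetic waves are large, and their damping degenerates at high frequencies. Our energy estimate uses neither their dissipation nor the integral $\int\|\nabla u_\pm\|_{L^\infty}dt$. Their effect on the densities is removed by an integration by parts in time.

Several ingredients come from earlier work. Comparing with a limit system which has large global solutions is the strategy of \cite{DM,P2}. The splitting of frequencies at $1/\tau$, and the use of Darcy's law to form a better unknown, follow Crin-Barat and Danchin \cite{CD}. The cross term in the energy is that of \cite{SK,BZ}. Averaging fast waves by a corrector is classical in singular limits \cite{Sch}.

The Chemin-Lerner spaces $\widetilde L^\theta(B^\sigma_{2,1})$ are recalled in Sect.~\ref{sec2}. We set $\widetilde{\mathcal C}(B^\sigma_{2,1})=\widetilde L^\infty(B^\sigma_{2,1})\cap\mathcal C([0,\infty);B^\sigma_{2,1})$. Our main result is the following.

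\begin{thm}\label{thm1}
For every $M\ge1$ there are $\delta_0,C>0$, depending only on $M$, $p_\pm$ and $\Omega$, with the following property. Let $\tau>0$ and $0<\eps\le1$. Let $U_0\in B^{s_c}_{2,1}(\Omega)$ satisfy (\ref{data}) and
\begin{equation}\label{H1}
M^{-1}\le n_{\pm0}\le M,\qquad |\bar B|+\|U_0\|_{B^{s_c-1}_{2,1}}\le M .
\end{equation}
If
\begin{equation}\label{H2}
\delta:=\tau\big(1+\|U_0\|_{B^{s_c}_{2,1}}\big)\le\delta_0,
\end{equation}
then (\ref{EM})-(\ref{data}) has a unique global classical solution with $U\in\widetilde{\mathcal C}(B^{s_c}_{2,1})$. It satisfies $(2M)^{-1}\le n_\pm\le2M$ and, for $\sigma=s_c-1$ and $\sigma=s_c$,
\begin{equation}\label{est}
\|U\|_{\widetilde L^\infty(B^\sigma_{2,1})}+\tau^{-1/2}\|u_\pm\|_{\widetilde L^2(B^\sigma_{2,1})}
+\tau^{1/2}\|\nabla n_\pm\|_{\widetilde L^2(B^{s_c-1}_{2,1})}\le C\big(1+\|U_0\|_{B^\sigma_{2,1}}\big).
\end{equation}
\end{thm}

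\begin{rem}
In particular, \emph{every} datum in $B^{s_c}_{2,1}$ which satisfies (\ref{data}) and stays away from vacuum generates a global classical solution for all small $\tau$. No symmetry, irrotationality or preparation is needed. The data may also depend on $\tau$, with gradients of size $\delta_0/\tau$.
\end{rem}

\begin{rem}
If $p_+=p_-$ and $\bar B=0$, then the solutions with $n_+=n_-$, $u_+=u_-$ and $E=B=0$ are those of the Euler equations with damping. Theorem \ref{thm1} thus gives large global solutions of these equations for every pressure law. The critical theory of \cite{CD} requires smallness both of a low-frequency norm with the scaling of $B^{s_c-1}_{2,1}$ and of a high-frequency norm like the one in (\ref{H2}). Here the first condition is removed.
\end{rem}

Let $\cP$ be the orthogonal projection of $L^2(\Omega;\R^3)$ onto curl-free fields. On the torus these include the constants. The limit system is
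\begin{equation}\label{DD}
\left\{\begin{array}{l}
\partial_t\rho_\pm+\nabla\cdot J_\pm=0,\qquad J_\pm=-\nabla p_\pm(\rho_\pm)+q_\pm\rho_\pm F,\\[1mm]
\partial_tF=\cP(J_+-J_-),\qquad \nabla\times F=0,\qquad\nabla\cdot F=\rho_--\rho_+ .
\end{array}\right.
\end{equation}
In $\R^N$ this is the usual bipolar drift-diffusion system. On $\T^N$ the equation for $\partial_tF$ also determines the mean of $F$.

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, the system (\ref{DD}) has a global solution $(\rho_\pm,F)$ with data $(n_{\pm0},\cP E_0)$. The functions $(n^\tau_\pm,E^\tau)(t)=(n_\pm,E)(t/\tau)$ satisfy, on the whole half-line $t\ge0$,
\[
\|n^\tau_\pm-\rho_\pm\|_{\widetilde L^\infty(B^{s_c-1}_{2,1})}+\|\nabla(n^\tau_\pm-\rho_\pm)\|_{\widetilde L^2(B^{s_c-1}_{2,1})}
+\|\cP E^\tau-F\|_{\widetilde L^\infty(B^{s_c}_{2,1})}\le C\delta^{1/2}.
\]
\end{thm}

The next result shows that (\ref{H2}) can be improved only in the value of the constant.

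\begin{thm}\label{thm3}
Let $\eps=1$, $\bar B=0$ and $p_+''(1)\ge0$. There are $M,\delta_1,\tau_1>0$ such that for every $\tau\le\tau_1$ there is a datum $U_0\in C_c^\infty(\Omega)$ which satisfies (\ref{data}), (\ref{H1}) and $\tau(1+\|U_0\|_{B^{s_c}_{2,1}})\le\delta_1$, and whose classical solution breaks down in finite time.
\end{thm}

Finally, the large solutions return to equilibrium.

\begin{cor}\label{cor}
For the solution in Theorem \ref{thm1} and $1\le\sigma<s_c$,
\[
\|(n_+-n_-,u_\pm,E)(t)\|_{B^\sigma_{2,1}}+\|(\nabla n_\pm,\nabla B)(t)\|_{B^{\sigma-1}_{2,1}}\to0\qquad\mbox{as }t\to\infty .
\]
\end{cor}

\begin{rem}
We do not claim that the exponent $1/2$ in Theorem \ref{thm2} is optimal. The Debye length is fixed throughout, and doping profiles are not considered.
\end{rem}

Sect.~\ref{sec2} collects the estimates in Besov spaces that we need. In Sect.~\ref{sec3} we reformulate the system and recall the local theory. Sect.~\ref{sec4} treats (\ref{DD}) with large data. Theorems \ref{thm1}, \ref{thm2} and Corollary \ref{cor} are proved in Sect.~\ref{sec5}, and Theorem \ref{thm3} in the Appendix.

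\section{Littlewood-Paley theory and functional spaces}\label{sec2}

We write $f\lesssim g$ for $f\le Cg$. In Sects.~\ref{sec3}-\ref{sec5} the constant may depend on $M$, $p_\pm$ and $\Omega$, but never on $\tau$, $\eps$ or the length of the time interval. The norm of $L^2(\Omega)$ is $\|\cdot\|$ and that of $L^\infty(\Omega)$ is $\|\cdot\|_\infty$. An equation without the index $\pm$ holds for each carrier, and a norm without this index is summed over both. We put
\[
d=N/2=s_c-1,\qquad B^\sigma=B^\sigma_{2,1}.
\]

Let $\Delta_j$, $j\ge-1$, be the inhomogeneous dyadic blocks \cite[Chapter 2]{BCD}, and let $f_j=\Delta_jf$. For a time interval $I$ and $\theta\in\{2,\infty\}$, the norms of $B^\sigma$ and of the Chemin-Lerner space $\widetilde L^\theta(I;B^\sigma)$ are
\[
\|f\|_{B^\sigma}=\sum_{j\ge-1}2^{j\sigma}\|f_j\|,\qquad
\|f\|_{\theta,\sigma}=\sum_{j\ge-1}2^{j\sigma}\|f_j\|_{L^\theta(I;L^2)}.
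\]
The interval is indicated only when necessary. We also set
\[
\|f\|_Z=\|f\|_{\infty,d}+\|\nabla f\|_{2,d}.
\]

The following facts are standard; see \cite{BCD} and \cite[Sects.~2 and 5]{XXK}. For $\mu>0$,
\begin{equation}\label{emb}
\|f\|_{L^\theta L^\infty}\lesssim\|f\|_{\theta,d},\qquad
\|f\|_{2,\sigma-1}\le\mu\|f\|_{2,\sigma}+C_\mu\|f\|_{L^2L^2}.
\end{equation}
For $\sigma>0$ and $1/\theta=1/\theta_1+1/\theta_2=1/\theta_3+1/\theta_4$,
\begin{equation}\label{prod}
\|fg\|_{\theta,\sigma}\lesssim\|f\|_{L^{\theta_1}L^\infty}\|g\|_{\theta_2,\sigma}+\|g\|_{L^{\theta_3}L^\infty}\|f\|_{\theta_4,\sigma}.
\end{equation}
The second term in (\ref{prod}) can be omitted if $f$ has its spectrum in $\{|\xi|\le2\}$. Composition with a smooth function vanishing at $0$ is Lipschitz on bounded sets of $\widetilde L^\infty(B^d)$. If $\nabla\times W=0$, then
\begin{equation}\label{cf}
\|W\|_{\theta,\sigma+1}\lesssim\|W\|_{L^\theta L^2}+\sum_{j\ge0}2^{j\sigma}\|\nabla\cdot W_j\|_{L^\theta L^2}.
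\end{equation}

We need commutator estimates in a slightly refined form. For $j\ge6$ put
\[
\la f\ra_j=\sum_{k\ge j-5}\|f_k\|,\qquad \omega_j(f)=\min\big(\|\nabla f\|_\infty,\,2^j\|f\|_\infty\big).
\]
The block $\Delta_{-1}$ does not occur in $\la f\ra_j$.

\begin{lem}\label{lemcom}
For $j\ge6$,
\begin{align}
\|[\Delta_j,f]\nabla g\|&\lesssim\omega_j(f)\la g\ra_j+\|\nabla g\|_\infty\la f\ra_j,\label{c1}\\
\|[\Delta_j,f]\nabla g\|&\lesssim\|\nabla f\|_\infty\la g\ra_j+\omega_j(g)\la f\ra_j,\label{c2}\\
\|[\Delta_j,f]g\|&\lesssim\|\nabla f\|_\infty\la g\ra_j+\|g\|_\infty\la f\ra_j,\label{c3}\\
\|\Delta_j(fg)\|&\lesssim\|f\|_\infty\la g\ra_j+\|g\|_\infty\la f\ra_j.\label{c4}
\end{align}
\end{lem}

\begin{proof}
We use Bony's decomposition, and denote the paraproduct by $T$. By \cite[Lemma 2.97]{BCD} and Bernstein's inequality,
\[
\|[\Delta_j,T_f]\nabla g\|\lesssim\omega_j(f)\la g\ra_j,\qquad
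\|\Delta_jT_{\nabla g}f\|\lesssim\omega_j(g)\la f\ra_j .
\]
The other terms of $[\Delta_j,f]\nabla g$ are sums over $k\ge j-4$ of products $f_k\nabla g_l$, with $|l-k|\le1$ or $l=j$, up to bounded frequency cut-offs. These sums are $O(\|\nabla g\|_\infty\la f\ra_j)$. They are also $O(\|\nabla f\|_\infty\la g\ra_j)$, because $\|f_k\|_\infty\lesssim2^{-k}\|\nabla f\|_\infty$. This proves (\ref{c1}) and (\ref{c2}). The same decomposition, with $g$ in place of $\nabla g$, gives (\ref{c3}) and (\ref{c4}).
\end{proof}

\begin{lem}\label{lemcomp}
Let $w_0=1$ and $2w_j\le w_{j+1}\le2^{l-1}w_j$ for some integer $l\ge2$. Let $\Phi$ be smooth near a compact interval which contains the range of $f$. Then
\[
\sum_{j\ge0}w_j\|\Delta_j\Phi(f)\|_{L^\theta L^2}+\sum_{j\ge6}w_j\big\|\la\Phi(f)\ra_j\big\|_{L^\theta}
\lesssim\|\nabla f\|_{L^\theta L^2}+\sum_{k\ge0}w_k\|f_k\|_{L^\theta L^2},
\]
with a constant depending only on $l$, $\Phi$ and that interval.
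\end{lem}

\begin{proof}
Extend $\Phi$ smoothly to $\R$. Meyer's decomposition is $\Phi(f)=\Phi(f_{-1})+\sum_{k\ge0}m_kf_k$, where
\[
m_k=\int_0^1\Phi'\Big(\sum_{i<k}f_i+sf_k\Big)ds,\qquad\|\nabla^im_k\|_\infty\lesssim2^{ki}\quad(0\le i\le l).
\]
For $j\ge0$, Bernstein's inequality gives
\[
\|\Delta_j\Phi(f)\|\lesssim2^{-lj}\|\nabla f\|+\sum_{k\ge0}\min(1,2^{l(k-j)})\|f_k\| .
\]
Take the norm in $L^\theta(I)$, multiply by $w_j$ and sum.
\end{proof}

The next observation replaces Gronwall's inequality in Chemin-Lerner spaces.

\begin{lem}\label{lemsub}
If $\|f\|_{2,\sigma}\le L$ on $[0,T]$ and $\mu>0$, then $[0,T]$ can be divided into at most $1+(L/\mu)^2$ intervals on each of which $\|f\|_{2,\sigma}\le\mu$.
\end{lem}

\begin{proof}
The norm depends continuously on the endpoints, so we can choose consecutive intervals $I_k$ on which it equals $\mu$, except on the last one. By Minkowski's inequality, $\sum_k\|f\|^2_{\widetilde L^2(I_k;B^\sigma)}\le L^2$.
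\end{proof}

Finally, we recall the interior estimates of De Giorgi-Nash and Schauder type; see \cite[Chapter III]{LSU} and \cite[Chapters IV and VI]{Li}. Let $Q_R=(t-R^2,t]\times\{y:|y-x|<R\}$, and let $[\cdot]_{\nu,Q}$ be the parabolic H\"older seminorm of order $\nu$.

\begin{lem}\label{lemDG}
Let $R\le1$, and let $f$ be a smooth solution of $\partial_tf-\nabla\cdot(a\nabla f)+b\cdot\nabla f=h$ in $Q_R$, with $\Lambda^{-1}\le a\le\Lambda$ and $|b|\le\Lambda$. Put
\[
A=\Big(|Q_R|^{-1}\int_{Q_R}f^2\Big)^{1/2}+R^2\sup_{Q_R}|h| .
\]
Then $R^\nu[f]_{\nu,Q_{R/2}}\le C(\Lambda)A$ for some $\nu=\nu(\Lambda)\in(0,1)$. If in addition $R^{\nu'}[a]_{\nu',Q_R}\le\Lambda'$ for some $\nu'\in(0,1)$, then $R\sup_{Q_{R/2}}|\nabla f|\le C(\Lambda,\Lambda',\nu')A$.
\end{lem}

\section{Reformulation and local existence}\label{sec3}

From now on, except in the Appendix and in the proof of Corollary \ref{cor}, $t$ denotes the slow time, that is, the original time multiplied by $\tau$. We may assume that $\tau\le2^{-10}$. Set
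\[
v=u/\tau,\qquad m=nv,\qquad \alpha=\eps\tau\le\tau .
\]
Then (\ref{EM}) becomes
\begin{equation}\label{slow}
\left\{\begin{array}{l}
\partial_tn+\nabla\cdot m=0,\\[1mm]
\tau^2\big(\partial_tm+\nabla\cdot(m\otimes v)\big)+\nabla p(n)+m=q(nE+\alpha m\times B),\\[1mm]
\alpha\partial_tE-\nabla\times B=\alpha(m_+-m_-),\qquad\alpha\partial_tB+\nabla\times E=0,
\end{array}\right.
\end{equation}
with $\nabla\cdot E=n_--n_+$ and $\nabla\cdot B=0$. Introduce
\[
c=\sqrt{p'(n)},\qquad r=\int_1^n\frac{\sqrt{p'(s)}}{s}\,ds,\qquad D=\partial_t+v\cdot\nabla .
\]
The fluid equations take the symmetric form
\begin{equation}\label{sym}
Dr+c\nabla\cdot v=0,\qquad\tau^2Dv+c\nabla r+v=q(E+\alpha v\times B).
\end{equation}
Hence the local theory of symmetric hyperbolic systems in critical spaces applies; see \cite{XK} and \cite[Theorem 1.1]{XXK}.

\begin{prop}\label{proploc}
Fix $\tau$ and $\eps$. If $U_0\in B^{s_c}$ satisfies (\ref{data}) and $\inf n_{\pm0}>0$, then there is a unique maximal classical solution on an interval $[0,T^*)$, with
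\[
U\in\mathcal C([0,T];B^{s_c})\cap\widetilde L^\infty(0,T;B^{s_c})\qquad\mbox{for all }T<T^* .
\]
If $\|U(t)\|_{B^{s_c}}$ stays bounded and the densities stay in a compact subset of $(0,\infty)$, then $T^*=\infty$.
\end{prop}

Let $\Pi''=p'(n)/n$ with $\Pi(1)=\Pi'(1)=0$. The energy identity is
\[
\frac{d}{dt}\int\Big(\sum_\pm\Big(\Pi(n)+\frac{\tau^2}2n|v|^2\Big)+\frac{|E|^2+|B-\bar B|^2}2\Big)+\sum_\pm\int n|v|^2=0 .
\]
Under (\ref{H1}), and as long as $(2M)^{-1}\le n\le2M$, it gives
\begin{equation}\label{energy}
\|U\|_{L^\infty L^2}+\|v\|_{L^2L^2}\lesssim1 .
\end{equation}

\section{The drift-diffusion equations with large data}\label{sec4}

The aim of this section is the following result.

\begin{prop}\label{propDD}
Let $\nabla\times F_0=0$ and $\nabla\cdot F_0=\rho_{-0}-\rho_{+0}$. Assume that
\[
M^{-1}\le\rho_{\pm0}\le M,\qquad\|(\rho_{\pm0}-1,F_0)\|_{B^d}\le M .
\]
Then (\ref{DD}) has a global solution with these data such that $M^{-1}\le\rho_\pm\le M$ and $\|\rho_\pm-1\|_Z\le K_0$ on $[0,\infty)$. The constant $K_0$ depends only on $M$, $p_\pm$ and $\Omega$.
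\end{prop}

The proof consists of an a priori bound and a stability estimate. Both use the following inequality. Suppose that $\partial_tf-\nabla\cdot(a\nabla f)=\nabla\cdot H$ on $I=[t_0,t_1]$, with $a\gtrsim1$. Applying $\Delta_j$ and multiplying by $f_j$, we get for $j\ge0$
\begin{equation}\label{par}
\|f_j\|_{L^\infty L^2}+2^j\|f_j\|_{L^2L^2}\lesssim\|f_j(t_0)\|+\big\|[\Delta_j,a]\nabla f+H_j\big\|_{L^2L^2}.
\end{equation}

\begin{lem}\label{lemapr}
The bounds in Proposition \ref{propDD} hold on $[0,T]$ for every solution of (\ref{DD}) with positive densities and $(\rho_\pm-1,F)\in\mathcal C([0,T];H^\infty)$.
\end{lem}

\begin{proof}
\textit{\underline{Step 1. Bounds in $L^\infty$ and $L^2$.}} Let $\varphi\in C^{1,1}$ be convex with $\varphi(1)=\varphi'(1)=0$. Define $\Phi$ by $\Phi'(s)=s\varphi''(s)$ and $\Phi(1)=0$. Then
\[
\frac d{dt}\sum_\pm\int\varphi(\rho)+\sum_\pm\int\varphi''(\rho)p'(\rho)|\nabla\rho|^2
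+\int\big(\Phi(\rho_-)-\Phi(\rho_+)\big)(\rho_--\rho_+)=0 .
\]
The last integral is nonnegative, since $\Phi$ is nondecreasing on $(0,\infty)$. The choices $\varphi=\max(s-M,0)^2$ and $\varphi=\max(M^{-1}-s,0)^2$ give the classical maximum principle $M^{-1}\le\rho_\pm\le M$. The choice $\varphi=(s-1)^2$ gives
\begin{equation}\label{rhoL2}
\|\rho-1\|_{L^\infty L^2}+\|\nabla\rho\|_{L^2L^2}\lesssim1 .
\end{equation}
Since $\cP F=F$, we also have
\begin{equation}\label{Fen}
\frac12\frac d{dt}\|F\|^2+\int(\rho_++\rho_-)|F|^2=\sum_\pm q\int\nabla p(\rho)\cdot F .
\end{equation}
Thus $\|F\|_{L^\infty L^2}\lesssim1$. As $F$ is curl-free, $\|F\|_\infty\lesssim\|F\|+\|\nabla\cdot F\|_\infty\lesssim1$.

\medskip
\textit{\underline{Step 2. The gradient bound.}} We claim that
\begin{equation}\label{grad}
\|\nabla\rho(t)\|_\infty\lesssim1+g(t),\qquad\|g\|_{L^2(0,\infty)}\lesssim1,
\end{equation}
for some function $g\ge0$. If $\Omega=\T^N$, we extend all functions periodically to $\R^N$.

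For any constant $z$, the function $f=\rho-z$ solves
\[
\partial_tf-\nabla\cdot(p'(\rho)\nabla f)+qF\cdot\nabla f=-q\rho\,(\rho_--\rho_+).
\]
By Step 1, the drift and the right side are bounded. Fix $(t,x)$ and let $R=\frac12\min(\sqrt t,1)$. The first part of Lemma \ref{lemDG}, on $Q_{2R}$ and with $z=1$, gives $R^\nu[p'(\rho)]_{\nu,Q_R}\lesssim1$. The second part then gives, for every $z$,
\begin{equation}\label{loc}
|\nabla\rho(t,x)|\lesssim R^{-1}\Big(|Q_R|^{-1}\int_{Q_R}|\rho-z|^2\Big)^{1/2}+1 .
\end{equation}
This proves (\ref{grad}) for $t\ge1$, with $g=0$ there.

Let $t\le1$, and put $\psi(y)=e^{-|y-x|/R}$. Multiplying $\partial_t\rho+\nabla\cdot J=0$ by $\psi f$ and using $|\nabla\psi|\le\psi/R$, we find
\[
\frac d{ds}\int\psi f(s)^2\lesssim R^{-2}\int\psi f(s)^2+R^N .
\]
Since $t=4R^2$, Gronwall's inequality yields
\begin{equation}\label{wt}
\sup_{0\le s\le t}R^{-N}\int\psi f(s)^2\lesssim R^{-N}\int\psi\,|\rho_0-z|^2+R^2 .
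\end{equation}
Choose $k\ge1$ with $2^{-k-1}<R\le2^{-k}$, and set
\[
\zeta_j=2^{jd}\|\Delta_j(\rho_0-1)\|,\qquad\bar\zeta_k=\sum_{j\ge-1}2^{-|j-k|}\zeta_j,\qquad
\rho^k_0=1+\sum_{j\le k}\Delta_j(\rho_0-1).
\]
By Bernstein's inequality, and because $d\ge1$,
\[
R\|\nabla\rho^k_0\|_\infty\lesssim\sum_{j\le k}2^{j-k}\zeta_j\le\bar\zeta_k,\qquad
R^{-d}\|\rho_0-\rho^k_0\|\lesssim\sum_{j>k}2^{(k-j)d}\zeta_j\le\bar\zeta_k .
\]
With $z=\rho^k_0(x)$, the right side of (\ref{wt}) is therefore $O(\bar\zeta_k^2+R^2)$. Now (\ref{loc}) gives (\ref{grad}) with $g(t)=t^{-1/2}\bar\zeta_{k(t)}$, summed over the two carriers. Indeed,
\[
\int_0^1g^2\,dt\lesssim\sum_k\bar\zeta_k^2\lesssim\Big(\sum_j\zeta_j\Big)^2\lesssim1 .
\]

\textit{\underline{Step 3. The bound in $Z$.}} We apply (\ref{par}) on $I=[t_0,t_1]$ with $f=\rho-1$, $a=p'(\rho)$ and $H=-q\rho F$. For $j\ge6$ we have $\la F\ra_j\lesssim\la\rho_+\ra_j+\la\rho_-\ra_j$. Hence (\ref{c2}), (\ref{c4}) and (\ref{grad}) give
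\[
\|[\Delta_j,a]\nabla f+H_j\|\lesssim(1+g)\sum_\pm\big(\la\rho\ra_j+\la p'(\rho)\ra_j\big).
\]
The blocks $j\le5$ are bounded by (\ref{rhoL2}). Using Lemma \ref{lemcomp} with $w_j=2^{jd}$, we obtain on $I$
\[
\|\rho-1\|_Z\lesssim1+\|\rho(t_0)-1\|_{B^d}+\|g\|_{L^2(I)}\|\rho-1\|_{\infty,d}+\|\nabla\rho\|_{2,d-1}.
\]
The last term is absorbed by means of (\ref{emb}) and (\ref{rhoL2}). The preceding one is absorbed if $\|g\|_{L^2(I)}$ is small. By (\ref{grad}), $[0,T]$ is a union of a bounded number of such intervals, and the lemma follows.
\end{proof}

\begin{lem}\label{lemstab}
Let $(\rho_\pm,F)$ solve (\ref{DD}) on $[0,T]$. Let $(\tilde\rho_\pm,\tilde F)$ solve the same system with the fluxes replaced by
\[
\tilde J=-\nabla p(\tilde\rho)+q\tilde\rho\tilde F+G .
\]
Assume that all four densities take values in $[L^{-1},L]$, and that
\[
\|(\rho-1,\tilde\rho-1)\|_Z+\|(F,\tilde F)(0)\|+\|G\|_{2,d}\le L .
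\]
Then $f=\tilde\rho-\rho$ and $e=\tilde F-F$ satisfy
\[
\|f\|_Z+\|e\|_{\infty,d+1}\le C(L)\big(\|f(0)\|_{B^d}+\|e(0)\|+\|G\|_{2,d}\big),
\]
with $C(L)$ independent of $T$.
\end{lem}

\begin{proof}
In this proof, constants depend on $L$. The identity (\ref{Fen}), with the extra term coming from $G$, bounds $F$ and $\tilde F$ in $L^2L^2$. By (\ref{cf}), $\|(F,\tilde F)\|_{2,d+1}\lesssim1$. Hence
\[
h(t)=\|(\nabla\rho,\nabla\tilde\rho,F,\nabla\cdot\tilde F)(t)\|_\infty
\]
is bounded in $L^2(0,T)$. The difference of the fluxes is
\[
\tilde J-J=-p'(\tilde\rho)\nabla f+q\tilde\rho e+H,\qquad
H=-\big(p'(\tilde\rho)-p'(\rho)\big)\nabla\rho+qfF+G,
\]
and $\|H\|\lesssim h\|f\|+\|G\|$.

\medskip
\textit{\underline{Step 1. The estimate in $L^2$.}} Since $\sum_\pm q\tilde\rho f=\tilde\rho_-\nabla\cdot e+f_+\nabla\cdot\tilde F$, we have
\[
\sum_\pm q\int\tilde\rho\,e\cdot\nabla f=-\int\tilde\rho_-(\nabla\cdot e)^2-\int f_+(\nabla\cdot\tilde F)(\nabla\cdot e)-\sum_\pm q\int f\,\nabla\tilde\rho\cdot e .
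\]
Multiply the equations for $f$ and $e$ by $f$ and $e$. For some $c_0>0$, Young's inequality gives
\begin{align*}
\frac d{dt}\sum_\pm\|f\|^2+c_0\|\nabla f\|^2&\lesssim h^2\|f\|^2+h\|f\|\|e\|+\|G\|^2,\\
\frac d{dt}\|e\|^2+c_0\|e\|^2&\lesssim\|\nabla f\|^2+h^2\|f\|^2+\|G\|^2 .
\end{align*}
Add a small multiple of the second inequality to the first, and absorb $h\|f\|\|e\|$ by Young's inequality. Gronwall's inequality then yields
\begin{equation}\label{stabL2}
\|(f,e)\|_{L^\infty L^2}+\|(\nabla f,e)\|_{L^2L^2}\lesssim A:=\|f(0)\|_{B^d}+\|e(0)\|+\|G\|_{2,d}.
\end{equation}

\textit{\underline{Step 2. The estimate in $Z$.}} We apply (\ref{par}) to
\[
\partial_tf-\nabla\cdot(p'(\tilde\rho)\nabla f)=-\nabla\cdot(q\tilde\rho e+H).
\]
By (\ref{c2}), the commutator is $O(\|\nabla\tilde\rho\|_\infty\la f\ra_j+2^j\|f\|_\infty\la p'(\tilde\rho)\ra_j)$ for $j\ge6$. We use Lemma \ref{lemcomp} and (\ref{prod}) for these blocks, and (\ref{stabL2}) for the others. On $I=[t_0,t_1]$ this gives
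\[
\|f\|_Z\lesssim A+\|f(t_0)\|_{B^d}+\|(\nabla\rho,\nabla\tilde\rho,F)\|_{2,d}\,\|f\|_{\infty,d}+\|e\|_{2,d}.
\]
By (\ref{cf}), (\ref{emb}) and (\ref{stabL2}), $\|e\|_{2,d}\le\mu\|\nabla f\|_{2,d}+C_\mu A$ for every $\mu>0$. Lemma \ref{lemsub} divides $[0,T]$ into a bounded number of intervals on which the third term can be absorbed. Hence $\|f\|_Z\lesssim A$ on $[0,T]$. The bound for $e$ follows from (\ref{cf}) and (\ref{stabL2}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propDD}]
For data in $H^\infty$, the standard theory of quasilinear parabolic equations gives a local smooth solution, to which Lemma \ref{lemapr} applies. Step 3 of that lemma is valid with any $\sigma\ge d$ in place of $d$. Together with (\ref{cf}), it bounds every Sobolev norm, so the solution is global.

For general data, convolve with a smooth compactly supported probability density. This preserves all the assumptions, and the regularized data converge in $B^d$. By Lemma \ref{lemstab} with $G=0$, the corresponding solutions form a Cauchy sequence. Its limit is the desired solution.
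\end{proof}

\section{Global well-posedness}\label{sec5}

Assume (\ref{H1}) and (\ref{H2}). Let $U$ be the solution in Proposition \ref{proploc}, and let $(\rho_\pm,F)$ be the solution in Proposition \ref{propDD} with data $(n_{\pm0},\cP E_0)$. The density is expected to dissipate at the rate $\kappa_j^2$, where
\[
\kappa_j=\min(2^j,\tau^{-1}),\qquad j\ge0 .
\]
For $\sigma\in\{d,d+1\}$ we define, on a given time interval,
\[
\cX_\sigma=\|U\|_{\infty,\sigma},\qquad
\cY_\sigma=\|\nabla n\|_{L^2L^2}+\sum_{j\ge0}2^{j\sigma}\kappa_j\|n_j\|_{L^2L^2},\qquad
\cD_\sigma=\|v\|_{2,\sigma}+\cY_\sigma .
\]
On $[0,T]$ we also put $\beta=\tau(M+\cX_{d+1}+\cD_{d+1})$. By (\ref{emb}),
\begin{equation}\label{beta}
\tau\|(\nabla n,B)\|_{L^\infty L^\infty}+\tau^2\|\nabla v\|_{L^\infty L^\infty}+\tau\|v\|_{L^2L^\infty}\lesssim\beta .
\end{equation}
The theorems follow from this a priori estimate.

\begin{prop}\label{propapr}
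There are $\beta_0,\delta_0,C>0$, depending only on $M$, $p_\pm$ and $\Omega$, with the following property. Suppose that $\delta\le\delta_0$ and that, on $[0,T]$ with $T<T^*$,
\begin{equation}\label{boot}
(2M)^{-1}\le n_\pm\le2M,\qquad\|\nabla n\|_{2,d}\le K_0+1,\qquad\beta\le\beta_0 .
\end{equation}
Then, on $[0,T]$,
\begin{gather}
\cX_\sigma+\cD_\sigma\le C\big(1+\|U_0\|_{B^\sigma}\big),\qquad\sigma=d,\ d+1,\label{A1}\\
\|n-\rho\|_Z+\|\cP E-F\|_{\infty,d+1}\le C\delta^{1/2}.\label{A2}
\end{gather}
\end{prop}

We divide the proof into three lemmas, and assume (\ref{boot}) in all of them. The first one shows that $\|\nabla n\|_{2,d}$ controls the whole solution.

\begin{lem}\label{lem1}
If $\beta_0$ is small enough, then (\ref{A1}) holds.
\end{lem}

\begin{proof}
\textit{\underline{Step 1. Localization.}} Let $j\ge6$. From (\ref{sym}) and (\ref{slow}),
\begin{equation}\label{locj}
\left\{\begin{array}{l}
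Dr_j+c\nabla\cdot v_j=R^1_j,\qquad\tau^2Dv_j+c\nabla r_j+v_j=qE_j+R^2_j,\\[1mm]
\partial_tE_j-\alpha^{-1}\nabla\times B_j=-\sum_\pm q(nv_j+R^3_j),\qquad\partial_tB_j+\alpha^{-1}\nabla\times E_j=0,
\end{array}\right.
\end{equation}
where
\begin{gather*}
R^1_j=-[\Delta_j,v\cdot\nabla]r-[\Delta_j,c]\nabla\cdot v,\qquad R^3_j=[\Delta_j,n]v,\\
R^2_j=-\tau^2[\Delta_j,v\cdot\nabla]v-[\Delta_j,c]\nabla r+q\alpha\Delta_j(v\times B).
\end{gather*}
Put $\cN_j=\sum_\pm(\la n\ra_j+\la r\ra_j+\la c\ra_j)$. Considering separately $2^j\le\tau^{-1}$ and $2^j>\tau^{-1}$, we get from (\ref{beta})
\[
\omega_j(v)\lesssim\kappa_j\|v\|_\infty+\beta\kappa_j^2 .
\]
Apply (\ref{c1}) to the first term of $R^1_j$ and (\ref{c2}) to the second. With the rest of Lemma \ref{lemcom}, this gives
\begin{equation}\label{Rs}
\begin{aligned}
\|R^1_j\|&\lesssim(\kappa_j\|v\|_\infty+\beta\kappa_j^2)\cN_j+\|\nabla n\|_\infty\la v\ra_j,\\
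\|R^2_j\|&\lesssim\beta\la v\ra_j+\|\nabla n\|_\infty\cN_j+\tau\|v\|_\infty\la B\ra_j,\\
\|R^3_j\|&\lesssim\|\nabla n\|_\infty\la v\ra_j+\|v\|_\infty\cN_j .
\end{aligned}
\end{equation}

\textit{\underline{Step 2. A Lyapunov functional.}} We use $\frac d{dt}\int nf=\int nDf$. Multiply the equations (\ref{locj}) by $nr_j$, $nv_j$, $E_j$ and $B_j$. The terms $q\int nv_j\cdot E_j$ cancel, and we obtain
\begin{multline}\label{E1}
\frac12\frac d{dt}\Big(\sum_\pm\int n(r_j^2+\tau^2|v_j|^2)+\|E_j\|^2+\|B_j\|^2\Big)+\sum_\pm\int n|v_j|^2\\
=\sum_\pm\int\Big(r_j\nabla(nc)\cdot v_j+nr_jR^1_j+nv_j\cdot R^2_j-qE_j\cdot R^3_j\Big).
\end{multline}
Next, $D\nabla r_j=\nabla Dr_j-(\nabla v)\nabla r_j$. Therefore
\begin{multline*}
\tau^2\frac d{dt}\int nv_j\cdot\nabla r_j+\int nc|\nabla r_j|^2
=\int n(R^2_j-v_j)\cdot\nabla r_j-q\int(n\nabla\cdot E_j+\nabla n\cdot E_j)r_j\\
+\tau^2\int\nabla\cdot(nv_j)\,(c\nabla\cdot v_j-R^1_j)-\tau^2\int nv_j\cdot(\nabla v)\nabla r_j .
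\end{multline*}
We multiply this identity by $\gamma_j=2^{-2j}\kappa_j^2$. Note that
\[
\gamma_j\le1,\qquad2^j\gamma_j\le\kappa_j,\qquad\tau\kappa_j\le1,\qquad\|\nabla\cdot E_j\|\le\cN_j .
\]
By (\ref{beta}) and the inequalities of Bernstein and Young, for some $c_0>0$,
\begin{multline}\label{E2}
\gamma_j\tau^2\frac d{dt}\int nv_j\cdot\nabla r_j+c_0\kappa_j^2\|r_j\|^2\\
\lesssim\|v_j\|^2+\kappa_j\|r_j\|\|R^2_j\|+\tau\|v_j\|\|R^1_j\|+\cN_j^2+\|\nabla n\|_\infty\|E_j\|\|r_j\| .
\end{multline}

Set
\[
a_j=\|(r_j,\tau v_j,E_j,B_j)\|,\qquad b_j=\kappa_j\|r_j\|+\|v_j\| .
\]
Add to (\ref{E1}) a small fixed multiple of (\ref{E2}), summed over the carriers. Since $\gamma_j\tau^22^j\le\tau$, the resulting functional $\mathcal L_j$ is equivalent to $a_j^2$. In the terms containing $R^1_j$ we use
\[
\|r_j\|+\tau\|v_j\|\le\min(a_j,\,b_j/\kappa_j).
\]
The second bound is applied to the part $\beta\kappa_j^2\cN_j$ of (\ref{Rs}), and the first bound to the rest. We arrive at
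\[
\frac d{dt}\mathcal L_j+c_1b_j^2\lesssim a_jP_j+b_jQ_j+\cN_j^2
\]
with $c_1>0$, where
\begin{align*}
P_j&=\|\nabla n\|_\infty\la v\ra_j+\|v\|_\infty\kappa_j\cN_j,\\
Q_j&=\beta\big(\la v\ra_j+\kappa_j\cN_j\big)+\|\nabla n\|_\infty(a_j+\cN_j)+\tau\|v\|_\infty\la B\ra_j .
\end{align*}
Integration over $I=[t_0,t_1]\subset[0,T]$ and Young's inequality give
\begin{equation}\label{E3}
\|a_j\|_{L^\infty}+\|b_j\|_{L^2}\lesssim a_j(t_0)+\|P_j\|_{L^1}+\|Q_j\|_{L^2}+\|\cN_j\|_{L^2}.
\end{equation}

\textit{\underline{Step 3. Summation.}} In this step the norms are taken on $I$. By Lemma \ref{lemcomp}, replacing $n-1$ by $r$ changes $\cX_\sigma$ and $\cY_\sigma$ only by bounded factors. The same lemma gives, for $\sigma\in\{d,d+1\}$,
\begin{gather*}
\sum_{j\ge6}2^{j\sigma}\|\cN_j\|_{L^\infty}\lesssim\cX_\sigma,\qquad
\sum_{j\ge6}2^{j\sigma}\kappa_j\|\cN_j\|_{L^2}\lesssim\cY_\sigma,\\
\sum_{j\ge6}2^{j\sigma}\|\cN_j\|_{L^2}\lesssim\|\nabla n\|_{2,d}\lesssim1 .
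\end{gather*}
Multiply (\ref{E3}) by $2^{j\sigma}$ and sum over $j\ge6$. The blocks $j\le5$ are bounded by (\ref{energy}) and (\ref{boot}). Using (\ref{emb}) and (\ref{beta}), we obtain
\begin{equation}\label{E4}
\cX_\sigma+\cD_\sigma\lesssim1+\|U(t_0)\|_{B^\sigma}+\big(\beta+\|\nabla n\|_{2,d}\big)(\cX_\sigma+\cD_\sigma)+\|v\|_{2,d}\,\cY_\sigma .
\end{equation}
We fix $\beta_0$ so small that the term with $\beta$ can be absorbed.

First let $\sigma=d$. Then $\|v\|_{2,d}\cY_d\lesssim\|\nabla n\|_{2,d}\cD_d$. Hence $\cX_d+\cD_d\lesssim1+\|U(t_0)\|_{B^d}$ on every interval on which $\|\nabla n\|_{2,d}$ is small enough. By (\ref{boot}) and Lemma \ref{lemsub}, a bounded number of such intervals cover $[0,T]$. This proves (\ref{A1}) for $\sigma=d$.

In particular, $\|(\nabla n,v)\|_{2,d}\lesssim1$ on $[0,T]$. We now apply Lemma \ref{lemsub} to the pair $(\nabla n,v)$, and use (\ref{E4}) with $\sigma=d+1$ on each of the resulting intervals. This proves (\ref{A1}) for $\sigma=d+1$.
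\end{proof}

From now on the norms are taken on $[0,T]$. Lemma \ref{lem1} and (\ref{prod}) give
\begin{equation}\label{known}
\cX_d+\cD_d+\|m\|_{2,d}\lesssim1,\qquad
\beta+\tau\|m\|_{2,d+1}+\tau^2\|m\|_{\infty,d+1}\lesssim\delta .
\end{equation}
Let $S=\sum_{2^j\le1/\tau}\Delta_j$. Then
\begin{equation}\label{S}
\|Sf\|_{\theta,\sigma+1}\lesssim\tau^{-1}\|f\|_{\theta,\sigma},\qquad
\|(1-S)f\|_{\theta,\sigma}\lesssim\tau\|\nabla f\|_{\theta,\sigma}.
\end{equation}
By the definition of $\cY_{d+1}$ and Lemma \ref{lemcomp}, we also have
\begin{equation}\label{Sn}
\tau\|\nabla Sn\|_{\infty,d}+\tau\|\nabla Sn\|_{2,d+1}+\|(1-S)\nabla p(n)\|_{2,d}\lesssim\tau(\cX_{d+1}+\cY_{d+1})\lesssim\delta .
\end{equation}
Write $E^\parallel=\cP E$ and $E^\perp=E-E^\parallel$, and put
\[
\|W\|_\cW=\|W\|_{\infty,d+1}+\|W\|_{2,d+2}.
\]
The field $E^\perp$ is not small. The next lemma shows that its contribution to the fluxes is negligible after integration in time.

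\begin{lem}\label{lem2}
For each carrier there are a curl-free field $W'$ and a field $G'$ such that
\[
\cP(nE^\perp)=\partial_tW'+\cP G',\qquad\|W'\|_\cW+\|G'\|_{2,d}\lesssim\delta^{1/2}.
\]
\end{lem}

\begin{proof}
Let $\eta=\eps\delta^{1/2}<1$. For a vector field $f$, let $f^\flat$ be the part of $(1-\cP)f$ with frequencies $|\xi|\le\eta$. We write $E^\perp=E^\flat+E^\sharp$ and $B^\flat=(B-\bar B)^\flat$. On the torus, $E^\flat=0$.

\medskip
\textit{\underline{Step 1. Low frequencies.}} We claim that $\|E^\flat\|_{L^2L^2}\lesssim1$. The term $c\nabla r$ in (\ref{sym}) is a gradient, so the ion equation gives
\[
\tau^2\partial_tv_-^\flat=E^\flat-h,\qquad h=\big(v_-+\tau^2v_-\cdot\nabla v_--\alpha v_-\times B\big)^\flat .
\]
Maxwell's equations give
\[
\alpha\partial_tE^\flat=\nabla\times B^\flat+\alpha h',\qquad\alpha\partial_tB^\flat=-\nabla\times E^\flat,\qquad h'=(m_+-m_-)^\flat .
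\]
By (\ref{energy}) and (\ref{beta}), $\|(h,h')\|_{L^2L^2}\lesssim1$. With the scalar product of $L^2$, we have the identities
\begin{align*}
\|\nabla\times B^\flat\|^2&=\alpha\frac d{dt}(E^\flat,\nabla\times B^\flat)+\|\nabla\times E^\flat\|^2-\alpha(h',\nabla\times B^\flat),\\
\|E^\flat\|^2&=\tau^2\frac d{dt}(v_-^\flat,E^\flat)-\tau^2\big(v_-^\flat,\alpha^{-1}\nabla\times B^\flat+h'\big)+(h,E^\flat).
\end{align*}
Since $\eta\le\eps$ and $\alpha\le\eps$, the first identity yields
\[
\|\nabla\times B^\flat\|_{L^2L^2}\lesssim(\alpha\eta)^{1/2}+\eta\|E^\flat\|_{L^2L^2}+\alpha\lesssim\eps\big(1+\|E^\flat\|_{L^2L^2}\big).
\]
As $\tau^2\eps/\alpha=\tau$, the second then yields $\|E^\flat\|^2_{L^2L^2}\lesssim1+\|E^\flat\|_{L^2L^2}$. This proves the claim.

By Bernstein's inequality, $\|E^\flat\|_{L^2L^\infty}\lesssim\eta^d\le\delta^{1/2}$. Hence the remark after (\ref{prod}) gives
\begin{equation}\label{flat}
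\|(n-1)E^\flat\|_{2,d}\lesssim\delta^{1/2}.
\end{equation}

\textit{\underline{Step 2. The remaining frequencies.}} Let $A$ be the part of $(-\Delta)^{-1}(B-\bar B)$ with frequencies $|\xi|>\eta$. By Faraday's law,
\[
E^\sharp=-\alpha\,\partial_t\nabla\times A .
\]
We also have $\cP E^\flat=0$ and $\partial_tSn=-\nabla\cdot Sm$. The identity in the lemma therefore holds with
\begin{align*}
W'&=-\alpha\cP\big((Sn)\nabla\times A\big)=\alpha\cP(\nabla Sn\times A),\\
G'&=(n-1)E^\flat+(n-Sn)E^\sharp-\alpha(\nabla\cdot Sm)\nabla\times A .
\end{align*}
The two expressions for $W'$ agree because $\cP$ annihilates curls.

The Cauchy-Schwarz inequality in frequency gives $\|\Delta_{-1}A\|_\infty\lesssim\eta^{-1}\|B-\bar B\|$ for $N=2,3$. Moreover, $\|(1-\Delta_{-1})A\|_{\infty,d+2}\lesssim\cX_d$. By (\ref{prod}) and the remark after it,
\[
\|A\|_{L^\infty L^\infty}\lesssim\eta^{-1},\qquad
\|f\,\nabla\times A\|_{\theta,\sigma}\lesssim\eta^{-1}\|f\|_{\theta,\sigma}\quad(\sigma=d,\ d+1).
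\]
Now $\nabla\cdot W'=-\alpha\nabla Sn\cdot\nabla\times A$. Hence (\ref{cf}) and (\ref{Sn}) give
\[
\|W'\|_\cW\lesssim\alpha\eta^{-1}\big(\|\nabla Sn\|_{\infty,d}+\|\nabla Sn\|_{2,d+1}\big)\lesssim\eps\delta/\eta=\delta^{1/2}.
\]
Similarly, by (\ref{known}), the last term of $G'$ has norm $O(\alpha\eta^{-1}\|m\|_{2,d+1})=O(\delta^{1/2})$. By (\ref{S}), the second term has norm $O(\tau\|\nabla n\|_{2,d}\cX_d)=O(\tau)$. The first term was estimated in (\ref{flat}).
\end{proof}

The last lemma is an approximate Darcy law.

\begin{lem}\label{lem3}
For each carrier there are a curl-free field $W$ and a field $G$ such that
\[
\cP m=\cP\big(-\nabla p(n)+qnE^\parallel+G\big)+\partial_tW,\qquad\|W\|_\cW+\|G\|_{2,d}\lesssim\delta^{1/2}.
\]
\end{lem}

\begin{proof}
Apply $S\cP$ to the momentum equation in (\ref{slow}) and use Lemma \ref{lem2}. This gives the identity, with
\begin{align*}
W&=-\tau^2S\cP m+qSW',\\
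G&=(1-S)\big(m+\nabla p(n)-qnE^\parallel\big)+S\big(qG'+q\alpha m\times B-\tau^2\nabla\cdot(m\otimes v)\big).
\end{align*}
By (\ref{known}) and (\ref{S}), $\|\tau^2S\cP m\|_\cW\lesssim\delta$ and $\|(1-S)m\|_{2,d}\lesssim\delta$. The pressure term is covered by (\ref{Sn}).

For $j\ge6$, Gauss's law and (\ref{c4}) give $\|\Delta_j(nE^\parallel)\|\lesssim\la n_+\ra_j+\la n_-\ra_j$. Therefore
\[
\|(1-S)(nE^\parallel)\|_{2,d}\lesssim\tau\|\nabla n\|_{2,d}\lesssim\tau .
\]
Finally, (\ref{prod}) and (\ref{known}) give $\|\alpha m\times B\|_{2,d}\lesssim\tau$ and
\[
\tau^2\|m\otimes v\|_{2,d+1}\lesssim\tau\big(\|u\|_{\infty,d}\|m\|_{2,d+1}+\|m\|_{2,d}\|u\|_{\infty,d+1}\big)\lesssim\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propapr}]
It remains to prove (\ref{A2}). With $W_\pm$ from Lemma \ref{lem3}, define
\[
\tilde\rho_\pm=n_\pm+\nabla\cdot W_\pm,\qquad\tilde F=E^\parallel+W_--W_+ .
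\]
Then $\tilde F$ is curl-free, $\nabla\cdot\tilde F=\tilde\rho_--\tilde\rho_+$, and
\begin{equation}\label{corr}
\|\tilde\rho-n\|_Z+\|\tilde F-E^\parallel\|_{\infty,d+1}\lesssim\delta^{1/2}.
\end{equation}
In particular, $(4M)^{-1}\le\tilde\rho\le4M$ if $\delta_0$ is small.

By (\ref{slow}), $\partial_tn+\nabla\cdot\cP m=0$ and $\partial_tE^\parallel=\cP(m_+-m_-)$. Lemma \ref{lem3} then shows that $(\tilde\rho_\pm,\tilde F)$ solves the perturbed system of Lemma \ref{lemstab}, with the error
\[
\tilde G=G+\big(p'(\tilde\rho)-p'(n)\big)\nabla n+p'(\tilde\rho)\nabla(\nabla\cdot W)
-q(\nabla\cdot W)E^\parallel-q\tilde\rho\,(W_--W_+).
\]
By (\ref{prod}), (\ref{known}) and Lemma \ref{lem3}, $\|\tilde G\|_{2,d}\lesssim\delta^{1/2}$. By (\ref{corr}), the initial values of $(\tilde\rho,\tilde F)$ and $(\rho,F)$ differ by $O(\delta^{1/2})$ in $B^d$. Lemma \ref{lemstab} thus applies, with $L$ depending only on $M$, $p_\pm$ and $\Omega$. Together with (\ref{corr}), it gives (\ref{A2}).
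\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The quantities in (\ref{boot}) depend continuously on $T\in[0,T^*)$. If $M\delta_0<\beta_0$, the three conditions hold strictly at $T=0$.

Suppose that they hold on $[0,T]$. Recall that $M^{-1}\le\rho\le M$ and $\|\nabla\rho\|_{2,d}\le K_0$. Proposition \ref{propapr} then gives
\[
M^{-1}-C\delta^{1/2}\le n\le M+C\delta^{1/2},\qquad\|\nabla n\|_{2,d}\le K_0+C\delta^{1/2},\qquad\beta\le C\delta .
\]
For $\delta_0$ small, these inequalities improve (\ref{boot}) strictly. Hence (\ref{boot}), (\ref{A1}) and (\ref{A2}) hold for all $T<T^*$, and Proposition \ref{proploc} shows that $T^*=\infty$.

In the original time variable, (\ref{A1}) and (\ref{boot}) give (\ref{est}). The estimate (\ref{A2}) is Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\tau$ and $\eps$ are fixed, and $t$ is the original time. By (\ref{est}) and (\ref{EM}), $\partial_tU$ is bounded in $B^d\hookrightarrow H^1$, and $\partial_t^2U$ is bounded in $L^2$. The functions $u$ and $\nabla n$ are square integrable and Lipschitz in time, with values in $L^2$. Hence they tend to zero in $L^2$.

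By interpolation in time, $\partial_tu\to0$ in $L^2$, and the momentum equation gives $E\to0$ in $L^2$. In the same way $\partial_tE\to0$, so that $\nabla\times B\to0$ in $L^2$. It remains to use the two divergence constraints, and to interpolate with the bound in $B^{s_c}$.
\end{proof}

\section{Appendix: optimality of the smallness condition}\label{sec6}

We prove Theorem \ref{thm3} by Lax's method \cite{Lax}. We return to the original time variable, with $\eps=1$ and $\bar B=0$.

\medskip
\textit{\underline{Step 1. The data.}} Let $c_*=2+\max_\pm\sqrt{p'_\pm(1)}$. Let $a>0$ be a small constant depending only on $p_\pm$, and put $t_*=65/a$. Choose $V\in C_c^\infty(\R^N;\R^3)$ with
\[
V(x)=(-a\sin x_1,\,0,\,0)\qquad\mbox{for }|x|\le2c_*t_* .
\]
Let $\nu>0$ be small depending on $a$, let $\ell=\nu\tau$, and take
\[
n_{\pm0}=1,\qquad u_{\pm0}(x)=V(x/\ell),\qquad E_0=B_0=0 .
\]
For small $\tau$, the support fits into one period of the torus. By scaling, $\|U_0\|_{B^d}\le C(V)$ and $\tau\|U_0\|_{B^{d+1}}\le C(V)/\nu$. This defines $M$ and $\delta_1$. Suppose, for a contradiction, that the classical solution is global. It is then smooth.

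\medskip
\textit{\underline{Step 2. Reduction to one dimension.}} We measure time and length in units of $\ell$, and put $\hat E=\ell E$. Consider the cone
\[
\Gamma=\{(t,x):0\le t\le t_*,\ |x|\le c_*(2t_*-t)\}.
\]
As long as $|r_\pm|,|u_\pm|\le3a$ in $\Gamma$, all characteristic speeds there are less than $c_*$. We apply local uniqueness to the translates and reflections of the solution in $x_2$ and $x_3$. It follows that in $\Gamma$ the solution depends only on $(t,x_1)$, that $u_\pm$ and $\hat E$ are parallel to the $x_1$-axis, and that $B=0$.

We now regard $u_\pm$ and $\hat E$ as scalars. For each carrier,
\begin{gather*}
\big(\partial_t+(u+c)\partial_1\big)(u+r)=\big(\partial_t+(u-c)\partial_1\big)(u-r)=q\hat E-\nu u,\\
\partial_t\hat E=\ell^2(n_+u_+-n_-u_-),\qquad\partial_1\hat E=\ell^2(n_--n_+).
\end{gather*}
Integration along characteristics gives $|u|+|r|\le a+Ca\,t_*(\nu+\ell^2t_*)$. This is at most $2a$ if $\nu$ is small and $\tau\le1$. By continuity, these bounds and equations hold in all of $\Gamma$.

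\medskip
\textit{\underline{Step 3. A Riccati inequality.}} For the electrons, put
\[
P=\partial_1(u+r),\qquad Q=\partial_1(u-r),\qquad\vartheta=\frac{dc}{dr}=\frac{np''(n)}{2p'(n)} .
\]
Let a dot denote $\partial_t+(u+c)\partial_1$. Then $\dot r=-cQ$ and
\[
\dot P=-\frac{1+\vartheta}2P^2-\frac{1-\vartheta}2PQ-\frac\nu2(P+Q)+q\,\partial_1\hat E .
\]
Define $\chi(r)$ and $\Phi(r)$ by
\[
\frac{\chi'}\chi=-\frac{1-\vartheta}{2c},\qquad\Phi'=\frac\chi{2c},\qquad\chi(0)=1,\qquad\Phi(0)=0 .
\]
If $a$ is small, then $1/2\le\chi\le2$ and $\vartheta\ge-1/2$ in $\Gamma$. The terms containing $Q$ cancel in the equation for $y=\chi P-\nu\Phi$, and we find
\[
\dot y=-\frac{(1+\vartheta)\chi}2P^2-\frac\nu2\chi P+q\chi\,\partial_1\hat E\le-\frac{y^2}{32}+C(\nu^2+\ell^2).
\]
We choose $\nu$ so small that the last term is at most $a^2/64$.

The characteristic issued from the origin stays in $\Gamma$ up to time $t_*$, and $y=-a$ at its starting point. Along it we have $y\le-a$ and $\dot y\le-y^2/64$. Hence $y$ tends to $-\infty$ no later than $t=64/a<t_*$. This contradiction proves Theorem \ref{thm3}. \qed

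\end{document}
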